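\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\REnd}{\mathbb{R}\mathrm{End}}
\newcommand{\rmap}{\mathbb{R}\mathrm{Map}}
\newcommand{\Def}{\underline{\mathrm{Def}}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\smc}{\underline{\mathrm{MC}}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Ddg}{D_{\mathrm{dg}}}
\newcommand{\Bnu}{B_{\mathrm{nu}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
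\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\proart}{{\mathbf{pro}(\mathbf{dgArt}_k)}}

\begin{document}

\title{Derived deformations of modules via the dg nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any field, of Booth's theorem that the noncommutative derived deformations of a dg module $X$ are homotopy prorepresented by the dual bar construction on its derived endomorphism algebra $E$. When the relevant mapping space is computed with simplicial cochains, it is isomorphic to a fibre of a map of dg nerves, and one perturbation formula shows that this fibre is a homotopy fibre. The theorem was originally stated for arbitrary $X$, and we show by example that it is false in that generality. We give a necessary and sufficient condition for it to hold, and verify the condition whenever $X$ or $E$ has bounded above cohomology. The theorem on framed deformations of a point follows, without its connectivity hypothesis.
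\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a dga over a field $k$ and let $X$ be an $A$-module. To deform $X$ over a connective Artinian local dga $\Gamma$, possibly noncommutative, is to give an $A\otimes\Gamma$-module $\tilde X$ and an equivalence $\tilde X\lot_\Gamma k\simeq X$. Such data form a simplicial set $\Def_A(X)(\Gamma)$. Put $E\coloneqq\REnd_A(X)$, and let $\Bnu^\sharp E$ be the pro-Artinian dga dual to the bar construction on $k\oplus E$. The main theorem of Booth's paper \cite[Theorem A]{Boo} asserts that there is a natural weak equivalence
\begin{equation}\label{booth}
\Def_A(X)(\Gamma)\simeq\rmap_\proart(\Bnu^\sharp E,\Gamma).
\end{equation}
Our purpose is to give a direct proof.

The statement first needs a correction. It is made in \cite{Boo} for all $A$ and $X$, and \emph{in that generality it is false}. If $X=A=k[u]$ with $u$ in degree $1$, and $\Gamma$ is the ring of dual numbers, then the left side of \eqref{booth} is connected and the right side is not (\ref{counterex}). So we cannot prove the statement verbatim. We prove it for exactly those pairs $(A,X)$ for which it is true.

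To describe these pairs, choose a cofibrant resolution $P$ of $X$ and take $E=\End_A(P)$. A Maurer--Cartan element $x\in E\otimes\m_\Gamma$ defines a twisted module $P\otimes_x\Gamma\coloneqq(P\otimes\Gamma,d+x)$. Call $x$ \textbf{admissible} if this module is h-projective over $\Gamma$.

\begin{thma}[\ref{main}, \ref{sharp}]
Let $A$ be any dga over any field, and let $X$ be any $A$-module.
\begin{enumerate}
\item The space $\rmap_\proart(\Bnu^\sharp E,\Gamma)$ is naturally weakly equivalent to the space of twisted deformations of $X$ (\ref{twdef}). Under this equivalence, $\Def_A(X)(\Gamma)$ is the union of the components given by admissible elements.
\item A natural weak equivalence \eqref{booth} exists if and only if all Maurer--Cartan elements, over all $\Gamma$, are admissible.
\item This is the case if $H^i(X)=0$ for $i\gg0$, and also if $H^i(E)=0$ for $i\gg0$.
\end{enumerate}
\end{thma}

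In particular \eqref{booth} holds for ordinary modules, for bounded above complexes, and for the one-dimensional modules which are the main concern of \cite{Boo}. For the last of these we also recover \cite[Theorem B]{Boo}, where $A$ is assumed connective and $k$ of characteristic zero.

\begin{thmb}[\ref{framed}]
For a one-dimensional module $S$ over any dga $A$, the dga $\REnd_A(S)$ has an augmented model $E$ such that $B^\sharp E$ homotopy prorepresents the framed deformations of $S$.
\end{thmb}

The proof of \eqref{booth} has three steps. An explicit formula shows that reduction modulo $\m_\Gamma$ is a fibration on the dg category of twisted modules (\ref{perturb}). The strict fibre of its dg nerve is \emph{isomorphic} to a standard model of the mapping space, because the two are defined by the same equations (\ref{fibre}). Finally, the formula from the first step, applied over $k$, shows that boundedness implies admissibility (\ref{bounded}).

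By comparison, the proof in \cite[\S5]{Boo} passes from deformations to a simplicial Deligne functor, then to Maurer--Cartan elements with coefficients in polynomial forms, and then to the mapping space. The first passage carries most of the weight. It is quoted from earlier work such as \cite{Pri15}, and goes by showing that both sides are derived deformation functors and comparing tangent spaces. The related comparison in the recent survey \cite{Pri25} also goes through tangent spaces. Lurie's proof for connective $A$ and $X$ \cite[5.2.8, 5.2.14]{DAGX} uses the classification of formal moduli problems and Koszul duality for module categories. Our proof of \eqref{booth} needs no gauge groups, homotopy quotients, differential forms or obstruction theory. An induction over small extensions appears only in the converse \ref{sharp}.

The ingredients have all appeared before; our contribution is the way they are combined, together with the range of validity in Theorem A. The description of the dg nerve by Maurer--Cartan elements in cochain algebras is found in Behrend--Getzler \cite{BG}. The resulting simplicial set was studied for complete $A_\infty$-algebras by de Kleijn--Wierstra \cite{dKW} and Milham--Rogers \cite{MR}, and Booth--Lazarev \cite{BL} use dg categories of Maurer--Cartan elements to build global moduli spaces. The formula in \ref{perturb} is that of the homological perturbation lemma (see \cite{Cra}), and \ref{frame} is the argument of \cite[5.4.8]{Boo} with cochains in place of forms. Twisted deformations are a simplicial version of the homotopy deformations of Efimov--Lunts--Orlov \cite{ELO}, who compare them with derived deformations at the level of groupoids under boundedness hypotheses. Lemmas \ref{cofibrant} and \ref{nakayama} have counterparts in \cite[\S3]{ELO}. It is also known that unbounded objects cause trouble: see \cite[Example 4.3]{Hin04}, \cite[\S3.2]{BKP} and \cite[\S1.3]{Pri25}. That the deformation functor is in general a union of components of a formal moduli problem is due to Lurie \cite[\S5.2]{DAGX}.

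\section{Notation and conventions}

The field $k$ is arbitrary, $\otimes$ means $\otimes_k$, and differentials have degree $1$. A module is a right dg module unless we say otherwise. The letter $\Gamma$ always denotes a \textbf{connective Artinian dga}: a finite-dimensional augmented dga in degrees $\leq0$ whose augmentation ideal $\m=\m_\Gamma$ is nilpotent. For a nonunital dga $U$ we put $\MC(U)\coloneqq\{x\in U^1:dx+x^2=0\}$. Nerves of large categories are taken in a larger universe. Beyond the generalities on model categories in \cite{Hov}, we use the following standard material.

\medskip
\noindent\textbf{Modules} \cite{Kel,BMR}. A module $M$ is \textbf{h-projective} if $\Hom(M,-)$ preserves acyclicity. A quasi-isomorphism between h-projective modules is a homotopy equivalence. In the projective model structure, semifree modules are cofibrant, and cofibrant modules are both h-projective and projective as graded modules. Extension of scalars preserves cofibrancy and h-projectivity. Over $k$ every complex is cofibrant. We write $\Ddg(A)$ for the dg category of cofibrant $A$-modules.

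\medskip
\noindent\textbf{The bar construction} \cite[\S9.3]{Pos}, \cite[\S2.2]{LV}. Conilpotent dg coalgebras form a model category. Its cofibrations are the injections, and its weak equivalences are the maps that the cobar construction sends to quasi-isomorphisms. Nonunital dgas form a model category with surjections as fibrations and quasi-isomorphisms as weak equivalences. The functor $\Bnu U\coloneqq B(k\oplus U)$ is right Quillen, and its universal property gives a natural bijection
\begin{equation}\label{bar}
\Hom(\Gamma^*,\Bnu U)\cong\MC(U\otimes\m).
\end{equation}
Dualising finite-dimensional subcoalgebras gives an anti-equivalence $\sharp$ from conilpotent dg coalgebras to the category $\proart$ of unbounded pro-Artinian dgas. The model structure on the latter is defined by transport along $\sharp$, so that
$$\rmap_\proart(\Bnu^\sharp U,\Gamma)=\rmap(\Gamma^*,\Bnu U).$$

\medskip
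\noindent\textbf{The dg nerve} \cite[1.3.1.6]{HA}. We list the elements of a nonempty subset $I\subseteq[n]$ in decreasing order, $I=(i_0>\dots>i_r)$. An $n$-simplex of the nerve $N\mathcal C$ of a dg category $\mathcal C$, with differential $D$, consists of objects $M_0,\dots,M_n$ and morphisms $f_I\colon M_{i_r}\to M_{i_0}$ of degree $1-r$, for all $I$ with $r\geq1$, such that
\begin{equation}\label{nerve}
Df_I=\sum_{0<a<r}(-1)^a\bigl(f_{I\setminus i_a}-f_{i_0\dots i_a}f_{i_a\dots i_r}\bigr).
\end{equation}
A monotone map $\alpha$ acts by $(\alpha^*f)_J=f_{\alpha(J)}$ if it is injective on $J$. Otherwise $(\alpha^*f)_J$ is an identity when $|J|=2$ and zero when $|J|>2$. The nerve is a quasicategory. Its core $\W\mathcal C\subseteq N\mathcal C$ consists of the simplices whose edges are homotopy equivalences.

A dg functor $\rho$ is a \textbf{fibration} if it is surjective on morphism complexes and every isomorphism out of $\rho M$ in the homotopy category lifts to an isomorphism out of $M$. In that case $N\rho$ is an isofibration \cite[1.3.1.20]{HA}, and so $\W\rho$ is a Kan fibration \cite[Tag 01EZ]{Ker}.

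\medskip
\noindent\textbf{Deformations.} We fix a dga $A$, a module $X$ and a cofibrant resolution $P\to X$, and put $E\coloneqq\End_A(P)$. The space of \textbf{derived deformations} is
$$\Def_A(X)(\Gamma)\coloneqq\hofib_P\bigl(\W\Ddg(A\otimes\Gamma)\xrightarrow{-\otimes_\Gamma k}\W\Ddg(A)\bigr).$$
In \cite{Boo}, $\W$ is built from the Dold--Kan correspondence; the two models are weakly equivalent by \cite[1.3.1.17]{HA} and \cite{Hin07}. Also, \cite[5.3.5]{Boo} pulls back along the full subcategory on $X$ rather than along the point $X$. Read literally, this gives the classifying space of the automorphisms of $X$ at $\Gamma=k$, where the right side of \eqref{booth} is contractible. We take the fibre over the point, in agreement with the definition of a deformation in \cite[5.3.1]{Boo} and with \cite{DAGX}. Our counterexample applies to both readings.

\section{Twisted modules}

In this section we replace $\Ddg(A\otimes\Gamma)$ by a dg category in which only the differential is deformed, and we work out the difference between the two.

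\subsection{Twisted differentials}

Since $\Gamma$ is finite-dimensional, for $A$-modules $Q$ and $Q'$ we have
$$\Hom_{A\otimes\Gamma}(Q\otimes\Gamma,Q'\otimes\Gamma)=\Hom_A(Q,Q')\otimes\Gamma,$$
compatibly with composition. Write $\partial$ for the differential of this complex.

\begin{defn}\label{twdef}
A \textbf{twist} is a pair $(Q,x)$ with $Q$ a cofibrant $A$-module and $x\in\MC(\End_A(Q)\otimes\m)$. We identify it with the $A\otimes\Gamma$-module $Q\otimes_x\Gamma\coloneqq(Q\otimes\Gamma,d+x)$. Twists form a dg category $\Tw_A(\Gamma)$, in which the morphism complex from $(Q,x)$ to $(Q',y)$ is $\Hom_A(Q,Q')\otimes\Gamma$ with differential
$$D\phi=\partial\phi+y\phi-(-1)^{|\phi|}\phi x.$$
It is strictly functorial in $\Gamma$, and reduction modulo $\m$ is a dg functor $\rho\colon\Tw_A(\Gamma)\to\Tw_A(k)=\Ddg(A)$. The space of \textbf{twisted deformations} of $X$ is the homotopy fibre of $\W\rho$ over $P$.
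\end{defn}

\begin{lem}\label{cofibrant}
Every cofibrant $A\otimes\Gamma$-module $M$ is isomorphic to a twist.
\end{lem}
\begin{proof}
The $A$-module $Q\coloneqq M/M\m$ is cofibrant, so $M\to Q$ has a graded $A$-linear section. This extends to a graded $A\otimes\Gamma$-linear map $Q\otimes\Gamma\to M$ which is the identity modulo $\m$, and hence is onto by nilpotence. It splits because $M$ is graded projective, so its kernel $K$ satisfies $K=K\m$ and is zero. Under this isomorphism the differential of $M$ becomes $d+x$ with $x\in(\End_A(Q)\otimes\m)^1$, and $(d+x)^2=0$ says that $\partial x+x^2=0$.
\end{proof}

\begin{lem}\label{nakayama}
Let $\phi$ be a closed degree zero morphism of twists. If $\rho\phi$ is a quasi-isomorphism, then $\phi$ is a homotopy equivalence.
\end{lem}
\begin{proof}
The cone of $\phi$ is a twist of the contractible module $K\coloneqq\mathrm{cone}(\rho\phi)$. Its endomorphism complex therefore has a finite filtration with acyclic quotients $\End_A(K)\otimes\m^i/\m^{i+1}$. So the identity of the cone is a coboundary.
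\end{proof}

\begin{lem}\label{perturb}
Let $(Q,x)$ be a twist and let $f\colon Q\to Q'$ be a homotopy equivalence of cofibrant $A$-modules. Then $f$ lifts to a homotopy equivalence $F\colon(Q,x)\to(Q',y)$ for some $y$. Consequently $\rho$ is a fibration.
\end{lem}
\begin{proof}
Choose a chain map $g\colon Q'\to Q$ and a homotopy $h$ with $\partial h=1-gf$, both $A$-linear. The element $v\coloneqq1+xh$ is invertible since $\m$ is nilpotent. Put
$$F\coloneqq fv^{-1},\qquad y\coloneqq Fxg.$$
From $\partial x=-x^2$ we get $\partial v=-xv+xgf$, and so
\begin{align*}
\partial F&=-F(\partial v)v^{-1}=Fx-yF,\\
\partial y&=(Fx-yF)xg-Fx^2g=-y^2.
\end{align*}
Thus $(Q',y)$ is a twist and $DF=0$. As $\rho F=f$, the map $F$ is a homotopy equivalence by \ref{nakayama}. Finally, $\rho$ is visibly surjective on morphism complexes.
\end{proof}

\subsection{Admissibility}

A twist need not be h-projective. Whether it is can be tested after forgetting $A$.

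\begin{lem}\label{forget}
A twist $M$ is h-projective over $A\otimes\Gamma$ if and only if it is h-projective over $\Gamma$.
\end{lem}
\begin{proof}
Restriction to $\Gamma$ preserves h-projectivity, because its right adjoint $\Hom_k(A,-)$ preserves acyclicity. Conversely, suppose that $M$ is h-projective over $\Gamma$, and let $q\colon M'\to M$ be a cofibrant resolution over $A\otimes\Gamma$. Both modules are h-projective over $\Gamma$, so $q$ is a $\Gamma$-linear homotopy equivalence and $q\otimes_\Gamma k$ is a quasi-isomorphism. By \ref{cofibrant} and \ref{nakayama}, $q$ is a homotopy equivalence over $A\otimes\Gamma$.
\end{proof}

Recall that $x\in\MC(E\otimes\m)$ is admissible if $P\otimes_x\Gamma$ satisfies these equivalent conditions.

\begin{prop}\label{bounded}
If $H^*(X)$ or $H^*(E)$ is bounded above, then every $x\in\MC(E\otimes\m)$ is admissible.
\end{prop}
\begin{proof}
For any left $E$-module $V$, the image of $x$ in $\End_k(V)\otimes\m$ defines an object $V\otimes_x\Gamma$ of $\Tw_k(\Gamma)$. Call $V$ \textbf{good} if this $\Gamma$-module is h-projective. We must show that $P$ is good.

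Suppose that $H\coloneqq H^*(V)$ vanishes above degree $n$. By \ref{perturb} over $k$, the module $V\otimes_x\Gamma$ is homotopy equivalent to some $H\otimes_y\Gamma$, where $H$ has zero differential. Since $y$ has degree $1$ and $\Gamma$ is connective, $y$ maps $H^i\otimes\Gamma$ into $H^{>i}\otimes\Gamma$. Hence
$$0\subseteq H^{\geq n}\otimes\Gamma\subseteq H^{\geq n-1}\otimes\Gamma\subseteq\cdots$$
is an exhaustive filtration by dg submodules with free quotients. So $H\otimes_y\Gamma$ is semifree and $V$ is good. Taking $V=P$ settles the first case.

In the second case we have just shown that $E$ is good. The functor $V\mapsto V\otimes_x\Gamma$ preserves shifts, cones and direct sums, and by \ref{nakayama} it sends quasi-isomorphisms to homotopy equivalences. So the good modules form a localising subcategory of the derived category of left $E$-modules. It contains the generator $E$, and hence contains $P$.
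\end{proof}

\section{Deformations and prorepresentability}

We now write down the mapping space in \eqref{booth} and recognise it as a fibre of $N\rho$. This proves the theorem, and we finish by showing that its hypothesis is necessary.

\subsection{The Maurer--Cartan functor}

Let $C_n$ be the dga of normalised cochains on $\Delta^n$, with the vertices read in decreasing order. Thus $C_n^r$ consists of the $k$-valued functions on subsets $I=(i_0>\dots>i_r)$ of $[n]$, and
$$(dc)(I)=\sum_{a=0}^r(-1)^ac(I\setminus i_a),\qquad(cc')(I)=\sum_{a=0}^rc(i_0\dots i_a)\,c'(i_a\dots i_r),$$
where $c(\varnothing)=0$. Write $e_I$ for the indicator function of $I$. The $C_n$ form a simplicial dga: $(\alpha^*c)(J)$ is $c(\alpha(J))$ if $\alpha$ is injective on $J$, and zero otherwise.

\begin{defn}
For a nonunital dga $U$, put $\smc(U)(\Gamma)\coloneqq\MC(U\otimes\m\otimes C_\bullet)$.
\end{defn}

\begin{lem}\label{frame}
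The simplicial set $\smc(U)(\Gamma)$ is a model for $\rmap_\proart(\Bnu^\sharp U,\Gamma)$, naturally in $U$ and $\Gamma$.
\end{lem}
\begin{proof}
The maps $k=C_0\to C_n$ are quasi-isomorphisms, and restriction of cochains from $\Delta^n$ to $\partial\Delta^n$ is surjective. So $U\otimes C_\bullet$ is a Reedy fibrant simplicial resolution of $U$. As $\Bnu$ is right Quillen, $\Bnu(U\otimes C_\bullet)$ is such a resolution of $\Bnu U$. Every coalgebra is cofibrant, so $\Hom(\Gamma^*,\Bnu(U\otimes C_\bullet))$ computes the derived mapping space \cite[\S5.4]{Hov}. By \eqref{bar} this simplicial set is $\smc(U)(\Gamma)$.
\end{proof}

\begin{prop}\label{fibre}
The strict fibre of $N\rho\colon N\Tw_A(\Gamma)\to N\Ddg(A)$ over $P$ is isomorphic to $\smc(E)(\Gamma)$, naturally in $\Gamma$.
\end{prop}
\begin{proof}
An $n$-simplex of the fibre consists of $x_0,\dots,x_n\in\MC(E\otimes\m)$ and elements $f_I\in(E\otimes\Gamma)^{1-r}$ satisfying \eqref{nerve}, where $f_I$ reduces to $1$ if $r=1$ and to $0$ if $r\geq2$. Define $g_I\in(E\otimes\m)^{1-r}$ by
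$$g_{i}\coloneqq x_i\quad(r=0),\qquad g_I\coloneqq f_I-1\quad(r=1),\qquad g_I\coloneqq f_I\quad(r\geq2),$$
and put $g_\varnothing\coloneqq0$. The conditions on the $x_i$ and $f_I$ become
\begin{equation}\label{mceq}
\partial g_I=\sum_{a=0}^r(-1)^a\bigl(g_{I\setminus i_a}-g_{i_0\dots i_a}\,g_{i_a\dots i_r}\bigr)\qquad\text{for all }I\neq\varnothing.
\end{equation}
Indeed, for $r=0$ this is the Maurer--Cartan equation, and for $r=1$ it says $D(1+g_I)=0$. For $r\geq2$, the products with $a=0,r$ are the twisting terms in $Df_I$. The faces with $a=0,r$ come from the summands $1$ in $f_{i_0i_1}$ and $f_{i_{r-1}i_r}$, and when $r=2$ the two constant terms cancel.

On the other hand, a degree $1$ element of $E\otimes\m\otimes C_n$ can be written uniquely as $\xi=\sum_Is_r\,g_I\otimes e_I$, with $g_I\in(E\otimes\m)^{1-r}$ and $s_r\coloneqq(-1)^{r(r-1)/2}$. By the Koszul sign rule, the coefficient of $e_I$ in $d\xi+\xi^2$ is
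$$s_r\,\partial g_I+\sum_{a=0}^r\Bigl((-1)^{r+a}s_{r-1}\,g_{I\setminus i_a}+(-1)^{a(1-r+a)}s_as_{r-a}\,g_{i_0\dots i_a}\,g_{i_a\dots i_r}\Bigr).$$
Since $s_{r-1}=(-1)^{r-1}s_r$ and $s_as_{r-a}=(-1)^{a(r-a)}s_r$, it vanishes exactly when \eqref{mceq} holds. This gives a bijection on $n$-simplices, natural in $\Gamma$. It is simplicial, because on both sides $(\alpha^*g)_J$ is $g_{\alpha(J)}$ if $\alpha$ is injective on $J$ and zero otherwise.
\end{proof}

\subsection{Prorepresentability}

\begin{thm}[Prorepresentability]\label{main}
For any $A$ and $X$, the following hold naturally in $\Gamma$.
\begin{enumerate}
\item The simplicial set $\smc(E)(\Gamma)\simeq\rmap_\proart(\Bnu^\sharp E,\Gamma)$ is weakly equivalent to the space of twisted deformations of $X$.
\item Its simplices with admissible vertices form a union of components, which is weakly equivalent to $\Def_A(X)(\Gamma)$.
\end{enumerate}
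Hence \eqref{booth} holds if all Maurer--Cartan elements are admissible, and in particular if $H^*(X)$ or $H^*(E)$ is bounded above.
\end{thm}
\begin{proof}
By \ref{perturb}, $\W\rho$ is a Kan fibration, so the natural map from its strict fibre over $P$ to its homotopy fibre is a weak equivalence. By \ref{nakayama}, every edge in the fibre of $N\rho$ is a homotopy equivalence, so $\W\rho$ and $N\rho$ have the same strict fibre. Now \ref{fibre} and \ref{frame} give (1).

Let $\Tw^h_A(\Gamma)\subseteq\Tw_A(\Gamma)$ be the full subcategory of h-projective twists. Like $\Ddg(A\otimes\Gamma)$, it maps by a quasi-equivalence to the dg category of all h-projective $A\otimes\Gamma$-modules; this follows from \ref{cofibrant}. These functors commute with base change, so $\Def_A(X)(\Gamma)$ is the homotopy fibre of the restriction of $\W\rho$ to $\W\Tw^h_A(\Gamma)$. Since h-projectivity is invariant under homotopy equivalence, $\W\Tw_A^h(\Gamma)$ is a union of components of $\W\Tw_A(\Gamma)$. The restriction is therefore still a Kan fibration, and its strict fibre is a union of components of $\smc(E)(\Gamma)$. By \ref{forget} these are the admissible components, which proves (2). The last claim follows from \ref{bounded}.
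\end{proof}

\subsection{Sharpness}

\begin{ex}\label{counterex}
Let $A=k[u]$ be the free algebra on a generator of degree $1$, with zero differential. Take $X=P=A$, so that $E=A$, and let $\Gamma=k[\epsilon]/\epsilon^2$ with $\epsilon$ in degree $0$. The Maurer--Cartan elements are $x_\lambda=\lambda u\otimes\epsilon$ for $\lambda\in k$. An edge from $x_\lambda$ to $x_\mu$ is an element $f=1+c\epsilon$, with $c\in k$, such that $Df=x_\mu-x_\lambda$ vanishes. So
$$\pi_0\rmap_\proart(\Bnu^\sharp E,\Gamma)\cong k.$$
For $\lambda\neq0$, the $\Gamma$-module $M=P\otimes_{x_\lambda}\Gamma$ is isomorphic to
$$0\to\Gamma\xrightarrow{\epsilon}\Gamma\xrightarrow{\epsilon}\Gamma\xrightarrow{\epsilon}\cdots,$$
starting in degree $0$, and so is quasi-isomorphic to $k$. Thus $M\lot_\Gamma k$ has no cohomology in positive degrees, whereas $M\otimes_\Gamma k=k[u]$ does. So $M$ is not h-projective. Only $x_0$ is admissible, and $\Def_A(X)(\Gamma)$ is connected by \ref{main}. The two sides of \eqref{booth} are therefore not weakly equivalent. The same holds under the literal reading of \cite[5.3.5]{Boo}, which replaces $\pi_0\Def_A(X)(\Gamma)$ by a quotient.
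\end{ex}

In fact a single inadmissible element rules out every prorepresenting object. The proof uses Manetti's cone construction \cite{Man}.

\begin{prop}\label{sharp}
Suppose that $\Def_A(X)\simeq\rmap_\proart(R,-)$ for some pro-Artinian dga $R$. Then for every $\Gamma$, every element of $\MC(E\otimes\m_\Gamma)$ is admissible.
\end{prop}
\begin{proof}
Put $G\coloneqq\smc(E)$ and let $F\subseteq G$ be the subfunctor of admissible components. Both are homotopy prorepresentable. We show that $F(\Gamma)=G(\Gamma)$ by induction on $\dim\Gamma$, the case $\Gamma=k$ being trivial.

Let $J$ be the last nonzero power of $\m$. The cone $\Gamma'=\Gamma\oplus J[1]$ of $J\to\Gamma$ is a connective Artinian dga, in which $J[1]$ is annihilated on both sides by the augmentation ideal. The projection $\Gamma'\to\Gamma/J$ is a quasi-isomorphism. It is also a weak equivalence in $\proart$: the cobar constructions on the duals are generated in positive degrees, so their filtrations by word length are finite in each degree, and the map is a quasi-isomorphism on graded pieces. By induction, $F(\Gamma')=G(\Gamma')$.

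The surjection $\Gamma'\to k\oplus J[1]$ that kills $\m$ is a fibration between fibrant objects, with fibre $\Gamma$. So $F$ and $G$ both send $\Gamma\to\Gamma'\to k\oplus J[1]$ to homotopy fibre sequences. The two total spaces agree, and one base is a union of components of the other. Hence $F(\Gamma)\subseteq G(\Gamma)$ is a weak equivalence, and so an equality.
\end{proof}

\begin{rmk}
The complex $M$ of \ref{counterex} is also an inadmissible twist of the $k$-module $k[u]$. By \ref{sharp}, \eqref{booth} can therefore fail even when $A=k$.
\end{rmk}

\section{Framed deformations}

In this section $S$ is a \textbf{one-dimensional} $A$-module, meaning that its underlying complex is $k$. Following \cite[\S6]{Boo}, the functor $\Def^{\mathrm{fr}}_A(S)$ of \textbf{framed deformations} is the homotopy fibre of the forgetful map $\Def_A(S)\to\Def_k(S)$ over the trivial deformation.

\subsection{Prorepresentability}

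\begin{thm}[Framed prorepresentability]\label{framed}
There is an augmented model $E$ of $\REnd_A(S)$ and a natural weak equivalence
$$\Def^{\mathrm{fr}}_A(S)(\Gamma)\simeq\rmap_\proart(B^\sharp E,\Gamma).$$
\end{thm}
\begin{proof}
Factor the module map $A\to S$, $1\mapsto1$, as a cofibration $A\to P$ followed by a quasi-isomorphism. Let $p\in P$ be the image of $1$. Evaluation at $p$ is a chain map $\End_A(P)\to P$, and it is surjective because $A\to P$ splits as a map of graded modules. In this proof, let $E$ be the preimage of $kp$. It is a sub-dga, augmented by its action on $kp$. The quotient $\End_A(P)/E\cong P/kp$ is acyclic, so $E$ is a model of $\REnd_A(S)$.

Define $E_k\subseteq\End_k(P)$ in the same way. This inclusion is also a quasi-isomorphism, and so is the augmentation $E_k\to k$, since $P\simeq k$. We obtain a commutative diagram of dgas
$$\begin{tikzcd}
\End_A(P)\ar[d]&E\ar[l,"\simeq"']\ar[r,equal]\ar[d]&E\ar[d]\\
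\End_k(P)&E_k\ar[l,"\simeq"']\ar[r,"\simeq"]&k.
\end{tikzcd}$$
On the fibres described in \ref{fibre}, the forgetful functor $\Tw_A(\Gamma)\to\Tw_k(\Gamma)$ is $\smc$ of the left column, and the trivial deformation is the vertex $0$. As $S$ is bounded, \ref{main} identifies $\Def_A^{\mathrm{fr}}(S)$ with the homotopy fibre of this map over $0$. By \ref{frame}, $\smc(-)(\Gamma)\simeq\rmap(\Gamma^*,\Bnu-)$ preserves weak equivalences and homotopy fibres. So we may pass to the right column, which is a fibration whose fibre is the augmentation ideal $\bar E$. Hence $\Def_A^{\mathrm{fr}}(S)\simeq\smc(\bar E)$. Since $\Bnu\bar E=BE$, we conclude by \ref{frame}.
\end{proof}

\begin{rmk}
When $A$ is connective, as in \cite{Boo}, the choice of augmented model is immaterial. In that case $H^{<0}(E)=0$ and $H^0(E)=k$, so $E$ has a cofibrant resolution freely generated in positive degrees. This resolution has only one augmentation, and it maps quasi-isomorphically to every other model.
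\end{rmk}

\end{document}
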